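# The Number of Feedback Rounds Needed by Variable-Length Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnashev, Polyanskiy *et al.*, Yavas and others have characterized the expected blocklength of variable-length codes with noiseless feedback, and Antonini *et al.* approach it with low-complexity posterior matching. These results allow feedback after every symbol. This paper determines how many feedback rounds are needed. Consider $M=e^K$ messages, error probability $\epsilon$, and any discrete memoryless channel with positive transition probabilities. For every $\Delta$ of at least logarithmic size, the least expected number of rounds that brings the expected blocklength within $\Delta$ of Burnashev's benchmark is

$$2(1-\epsilon)\log_2^+\frac{\ln K}{\ln\Delta}+\log_2^+\frac{\ln\ln(1/\epsilon)}{\ln\Delta}+O(1).$$

For fixed $\epsilon$, a budget of $(2+o(1))\log_2\ln K$ rounds is necessary and sufficient for the optimal second-order term. Exactly $2j-1$ rounds are needed for redundancy $K^{2^{-j}+o(1)}$, although $j$ suffice on the erasure channel. The factor of two comes from a new converse: the receiver of an efficient packet cannot tell how much information the packet delivered. On the binary symmetric channel, nearly the optimal number of rounds is achieved with $O(K\log K)$ operations.

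## I. Introduction

A message $\theta$, uniform on $\{1,\dots,M\}$, is to be sent over a discrete memoryless channel (DMC) $W$ with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C>0$. We assume that $p\triangleq\min_{x,y}W(y|x)>0$, as for the binary symmetric channel (BSC). Once unused outputs are deleted, this is the usual condition that

$$C_1\triangleq\max_{x,x'}D(W_x\|W_{x'})<\infty,\qquad W_x\triangleq W(\cdot|x).$$

Symbols are sent in packets. After each packet, the receiver returns what it observed over a noiseless link, and either stops or requests another packet of a chosen length. Each packet therefore costs one round trip. The problem is to keep both the expected blocklength and the number of packets small, subject to $\Pr(\hat\theta\ne\theta)\le\epsilon$.

### A. Background

Burnashev [1] found the optimal error exponent of variable-length feedback codes, and Yamamoto and Itoh [2] attained it with a communication phase and a confirmation phase. Polyanskiy *et al.* [3] showed that these codes have zero dispersion. Yavas and Tan [4] and Yavas [5] then determined the second-order term. Posterior matching gives explicit schemes through the work of Naghshvar *et al.* [6], Yang *et al.* [7] and Antonini *et al.* [8]. The encoder of [8] has complexity $O(K^2)$ and uses order $K$ feedback rounds.

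Much less is known when feedback is sparse. Yavas *et al.* [9] achieve redundancy slightly above $\sqrt K$ with a fixed number of predetermined decoding times. Chen *et al.* [10] give achievability bounds for full feedback at a few predetermined times. Antonini and Wesel [11] let the posterior choose the packet lengths in order to make feedback sparser. The iterative schemes of Ahlswede [12] and of Ooi and Wornell [13] shrink the remaining uncertainty geometrically, so that order $\log K$ rounds exhaust it. For testing two hypotheses, Bartroff [14] showed that optimal stage sizes follow iterates of $x\mapsto\sqrt{x\log x}$. We know of no earlier converse for codes with adaptively chosen feedback times.

### B. Contributions

- Thm. 1 gives the optimal number of rounds up to an additive constant, uniformly in $M$ and $\epsilon$.
- Thm. 2 attains the optimal second-order term of [4], [5] with $2\log_2\ln K$ rounds, and shows that the constant 2 is optimal.
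- Thm. 3 gives the exact number of rounds for each redundancy $K^{2^{-j}+o(1)}$.
- Thm. 4 gives a quasi-linear-time code for the BSC with nearly the optimal number of rounds.
- The main new tool is Lemma 3, which limits how well the output of an arbitrary code can predict its information density.

### C. Organization

Sec. II defines the model and Sec. III states the theorems. Sec. IV states five lemmas and derives the lower bounds from them. Sec. V proves the lemmas. Sec. VI constructs the matching codes, Sec. VII gives the low-complexity algorithm, and Sec. VIII concludes.

## II. Variable-Length Coding with Packets

### A. Communication Scheme

As in [3], the terminals share randomness $\omega$ independent of $\theta$. Let $\mathcal F_t=\sigma(\omega,Y^t)$. A code has feedback times $0=t_0<t_1<\dots<t_L=\tau$. At time $t_j$, a function of $(\omega,Y^{t_j})$ either stops the transmission and outputs $\hat\theta$, or selects $t_{j+1}$. The inputs of packet $j+1$ are functions of $(\theta,\omega,Y^{t_j})$. The number of packets $L$ is random and may be zero. Packets of length one give the unrestricted model of [3].

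### B. The Benchmark

Let $M\ge2$ and $0<\epsilon\le1/2$, and put

$$K=\ln M,\qquad K_1=\ln\frac1\epsilon,\qquad N=K+K_1+4 .$$

A code has *redundancy at most $\Delta$* if its error probability is at most $\epsilon$ and

$$\mathsf E[\tau]\le(1-\epsilon)\frac KC+\frac{K_1}{C_1}+\Delta .$$

Let $L^*(M,\epsilon,\Delta)$ be the infimum of $\mathsf E[L]$ over such codes. With unrestricted feedback and fixed $\epsilon$, the least possible $\mathsf E[\tau]$ is, by [5, Cor. 1],

$$(1-\epsilon)\Big(\frac KC+\frac{\ln K}{C_1}\Big)+o(\ln K).\tag{1}$$

### C. Posterior Processes

The letter $c$ denotes positive constants that depend only on $W$ and may change between occurrences. Let $B=\ln(1/p)$, and let $\|\cdot\|$ be the Euclidean norm. Let $Q$ be the capacity-achieving output distribution, so that $D(W_x\|Q)\le C\le C_1$. With $\rho_m(t)=\Pr(\theta=m\mid\mathcal F_t)$, define

$$R_t=-\ln\rho_\theta(t),\quad G_t=-\ln(1-\rho_\theta(t)),\quad U_t=G_t-R_t,\quad \varphi_t=\frac{R_t}C-\frac{G_t}{C_1}.$$

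Each of $R_t,G_t,U_t$ changes by at most $B$ per symbol. Given $\theta$, the process $e^{-U_t}$ is a martingale. For $\mathcal F_t$-stopping times $\sigma\le\sigma'$ with finite means, define the *loss*

$$\Lambda(\sigma,\sigma')=\mathsf E[\sigma'-\sigma+\varphi_{\sigma'}-\varphi_\sigma].$$

A *block* is a run of $n$ symbols inside one packet, with $n$ known when the run starts. Condition on the history at its start and denote its outputs by $Y^n$. Message $m$ then has a fixed codeword $(x_i(m))_{i\le n}$ and a product output law $W^n_m$. Bayes' rule gives

$$R_{\rm end}=R_{\rm start}-S+\ln f,\qquad S=\ln\frac{W^n_\theta(Y^n)}{Q^n(Y^n)},\quad f=\frac{P_{Y^n}(Y^n)}{Q^n(Y^n)}.\tag{2}$$

Let $d=nC-\mathsf E[S\mid\theta]\ge0$. Since $\mathsf E[(\ln f)^-]\le\mathsf E[1/f]=1$,

$$\mathsf E[d]+D(P_{Y^n}\|Q^n)=nC-I(\theta;Y^n),\qquad \mathsf E[d+|\ln f|]\le nC-I(\theta;Y^n)+2.\tag{3}$$

Jensen's inequality gives

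$$U_{\rm end}=U_{\rm start}+V-g,\qquad V=\sum_{m\ne\theta}\frac{\rho_m}{1-\rho_\theta}\ln\frac{W^n_\theta(Y^n)}{W^n_m(Y^n)},\quad g\ge0.\tag{4}$$

Let $d_1=nC_1-\mathsf E[V\mid\theta]\ge0$.

**Claim 1.** Let $a\ge1$ and $z\in\mathbb R$. If $d\le nC/2$, then $\Pr(|S-z|\le a\mid\theta)\le ca/\sqrt n$. The same holds for $V$ if $d_1\le nC/2$.

*Proof:* Given $\theta$, both variables are sums of independent terms $v_i(Y_i)$ bounded by $B$. For $S$ we have $\min_yv_i(y)\le0$. For $V$, choose $x''$ with $D(W_{x''}\|W_{x_i(\theta)})\ge C$, which exists by the minimax formula for capacity. The mean of $v_i$ under $W_{x''}$ is at most $C_1-C$, so $\min_yv_i(y)\le C_1-C$. In both cases $\sum_i(\mathsf Ev_i-\min v_i)\ge nC/2$. The variance is therefore at least $pnC^2/4$, and the Berry–Esseen theorem applies. ∎

## III. The Optimal Number of Feedback Rounds

For $\Delta\ge2$, let $\lambda(x)=\log_2\max\{1,\ln x/\ln\Delta\}$. Up to rounding, this is the number of square roots that reduce $x$ to $\Delta$.

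**Theorem 1.** There is a constant $A$, depending only on $W$, such that for all $M\ge2$, $0<\epsilon\le1/2$ and $\Delta\ge A\ln N$,

$$\big|L^*(M,\epsilon,\Delta)-2(1-\epsilon)\lambda(K)-\lambda(K_1)\big|\le A .$$

The lower bound on $L^*$ holds for every $\Delta\ge2$.

For example, at a positive rate and a positive error exponent, logarithmic redundancy takes $(3+o(1))\log_2\ln N$ rounds.

**Theorem 2.** Fix $\epsilon$ and let $K\to\infty$. There are codes that attain (1) and never use more than $2\log_2\ln K$ packets. If codes attain (1) and never use more than $l$ packets, then $l\ge(2-o(1))\log_2\ln K$.

**Theorem 3.** Fix $\epsilon$ and an integer $j\ge2$. There are codes with at most $2j-1$ packets and redundancy $O(K^{2^{-j}}\ln K)$. Every code with at most $2j-2$ packets has redundancy $\Omega(K^{1/(2^j-1)})$.

**Theorem 4.** Let $W$ be a BSC and fix $\gamma>0$. For large $K$ there are codes with error probability at most $1/K$, at most $(2+\gamma)\log_2\ln K$ packets, and $\mathsf E[\tau]\le K/C+O(\ln^2K)$. Encoding and decoding take $O(K\ln K)$ arithmetic operations on average.

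The coefficients in Thm. 1 have a simple interpretation. The progress made by a packet of length $n$ fluctuates by about $\sqrt n$. An efficient packet must therefore stop about $\sqrt n$ short of its target. During confirmation, the receiver observes the shortfall, so each square root costs one packet. During communication, the shortfall depends on the noise, which only the transmitter knows. Reporting it costs a second packet. Lemma 3 shows that no codebook avoids this cost.

## IV. Supporting Lemmas and Proof of the Lower Bounds

### A. Five Lemmas

The first lemma combines the entropy drift of [1] with the log-odds drift of [6]. Yavas [5] also compares these two drifts through the process $G_t$.

**Lemma 1.** For any positive prior on at least two messages and any encoder, $\Lambda(\sigma,\sigma')\ge-c$.

The second says that a code cannot switch efficiently from communication to confirmation inside a packet. Let $\eta=p/(4|\mathcal X|)$.

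**Lemma 2.** There is $c_1>0$, depending only on $W$, such that a block of length $n$ starting from $\eta\le\max_m\rho_m\le\eta/p$ satisfies

$$\mathsf E[\varphi_{\rm start}-\varphi_{\rm end}]\le(1-c_1)n+c .$$

**Lemma 3.** Consider a block with any prior and any codewords, and suppose that $nC-I(\theta;Y^n)\le w$ with $w\ge1$. For all real functions $F_1,F_2$ and all $a\ge1$,

$$\Pr\big(|S+F_1(\theta)-F_2(Y^n)|\le a\big)\le c\Big(\frac{a\sqrt w+w}{\sqrt n}\Big)^{1/4}.$$

In the last two lemmas, $w\ge2$, $\kappa>0$, $i\ge0$ is an integer, and

$$\Theta_i=\frac1w\big((2\kappa)^{13}w^2\big)^{2^i}.$$

**Lemma 4.** Let the stopping time $\bar\sigma$ have finite mean and be a feedback time, say $\bar\sigma=t_{L_1}$. Suppose that $\mathsf E[C\bar\sigma-K+R_{\bar\sigma}]\le w$ and $K\ge\Theta_i$. Then

$$\Pr(L_1\le2i,\ R_{\bar\sigma}<\kappa w)\le c/\kappa .$$

**Lemma 5.** Suppose that $\mathsf E[e^{-G_\tau}]\le2\epsilon$, $\mathsf E[G_\tau]\le K_1+w$, and $\Lambda(\sigma,\sigma')\le w$ for all $\sigma\le\sigma'\le\tau$. Let $\sigma_2$ be the minimum of $\tau$ and the first time that $\max_m\rho_m\ge1-e^{-K_1/3}$. Let $L_2$ count the packets containing a symbol sent after $\sigma_2$. If $K_1\ge2\Theta_i$, then

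$$\Pr(L_2\le i)\le c/\kappa .$$

### B. Proof of the Lower Bounds in Thms. 1–3

Fix a code with redundancy at most $\Delta$, where $\Delta\ge2$.

*The total loss.* Let $\theta'$ be a fresh sample from the final posterior. Then $\mathsf E[e^{-G_\tau}]=\Pr(\theta'\ne\theta)\le2\epsilon$, and hence $\mathsf E[G_\tau]\ge K_1-\ln2$. Fano's inequality gives $\mathsf E[R_\tau]\le\epsilon K+\ln2$. Since $\varphi_0\ge K/C-c$,

$$\Lambda(0,\tau)+\frac{\mathsf E[G_\tau]-K_1}{C_1}\le\Delta+c .$$

The loss is additive over consecutive intervals. Lemma 1 therefore yields

$$\Lambda(\sigma,\sigma')\le c\Delta\quad\text{for all }\sigma\le\sigma'\le\tau,\qquad \mathsf E[G_\tau]\le K_1+c\Delta.\tag{5}$$

*The communication phase.* Let $\sigma$ be the minimum of $\tau$ and the first time that $\max_m\rho_m\ge\eta$. Let $\bar\sigma=t_{L_1}$ be the first feedback time at or after $\sigma$. If $M\le1/\eta$, then $\lambda(K)\le c$ and no bound on $L_1$ is needed. Assume that $M>1/\eta$.

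A posterior grows by a factor of at most $1/p$ per symbol, so Lemma 2 applies to the block $(\sigma,\bar\sigma]$ whenever it is nonempty. With (5), this gives $\mathsf E[\bar\sigma-\sigma]\le c\Delta$, and thus $\mathsf E[G_{\bar\sigma}]\le c\Delta$. It follows that

$$\mathsf E[C\bar\sigma-K+R_{\bar\sigma}]=C\Lambda(0,\bar\sigma)+\frac C{C_1}\mathsf E[G_{\bar\sigma}-G_0]\le c\Delta .$$

Lemmas 4 and 5 therefore apply with $w$ equal to a constant multiple of $\Delta$.

Let $K\ge\Theta_i$. Since $R_{\bar\sigma}\le R_\sigma+B(\bar\sigma-\sigma)$, Lemma 4 and Markov's inequality give

$$\Pr(L_1\le2i,\ R_\sigma<\kappa w/2)\le c/\kappa.\tag{6}$$

We deduce that

$$\Pr(L_1\le2i,\ \hat\theta=\theta)\le c/\kappa.\tag{7}$$

We may assume that $\kappa$ is large. Note that $L_1$ is $\mathcal F_\sigma$-measurable, and consider two cases.

- If level $\eta$ has been reached at $\sigma$, then $R_\sigma\le\ln(1/\eta)$ with conditional probability at least $\eta$. This case contributes at most $1/\eta$ times (6).
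- Otherwise $\sigma=\tau$. This case contributes at most (6) plus $\Pr(\hat\theta=\theta,\ R_\tau\ge\kappa w/2)\le e^{-\kappa w/2}$.

*Counting packets.* Let $\lambda_w=\log_2\max\{1,\ln K/\ln w\}$, so that $\lambda_w\ge\lambda(K)-c$. For $1\le i\le\lambda_w-2$, define $\kappa$ by

$$(2\kappa)^{13}=w^{2^{\lambda_w-i}-2}.$$

Then $\Theta_i=K/w\le K/2$, and the sum of $1/\kappa$ over these $i$ is at most $c$. By (7),

$$\mathsf E[L_1]\ge2\sum_{i\ge1}\Pr(L_1>2i)\ge2(1-\epsilon)\lambda(K)-c .$$

The same summation with Lemma 5 gives $\mathsf E[L_2]\ge\lambda(K_1)-c$. Since $\eta\le1/16<1-e^{-K_1/3}$, we have $\sigma\le\sigma_2$, and so $L\ge L_1+L_2-1$. This proves the lower bound in Thm. 1.

If $L\le2i$ always, the left side of (7) is at least $1/2$. For a large constant $\kappa$ we must then have $K<\Theta_i$, which gives

$$K<c^{2^i}\Delta^{2^{i+1}-1}.$$

Taking $\Delta=O(\ln K)$ proves the lower bound in Thm. 2. Taking $i=j-1$ proves the one in Thm. 3. ∎

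## V. Proof of Lemmas 1–5

### A. Proof of Lemma 1

Condition on $\mathcal F_t$. Let $W_m$, $\mu_{-m}$ and $\mu$ be the laws of the next output given $\theta=m$, given $\theta\ne m$, and with no further conditioning. Let $I$ be the expected decrease of $R_t$, and let $J$ be the expected increase of $G_t$. Then $0\le I\le C$ and

$$I+J=\sum_m\rho_mD(W_m\|\mu_{-m})\le C_1 .$$

For every message $m$,

$$I\le\sum_{m'}\rho_{m'}D(W_{m'}\|W_m)\le C_1(1-\rho_m).\tag{8}$$

Put $\delta=1-\max_m\rho_m$. Since $(1-I/C)(1-J/C_1)\ge0$,

$$\frac IC+\frac J{C_1}-1\le\frac{IJ}{CC_1}\le\frac{\delta J^+}{C}.$$

From $\ln z\le z-1$ and $\mu-\mu_{-m}=\rho_m(W_m-\mu_{-m})$,

$$J=\sum_m\rho_m\sum_yW_m(y)\ln\frac{\mu(y)}{\mu_{-m}(y)}\le\sum_m\rho_m^2\chi^2(W_m\|\mu_{-m})\le\frac1p\sum_m\|\mu-\mu_{-m}\|^2 .$$

Now let $h_t=\sum_m(1-\sqrt{1-\rho_m(t)})$, which lies in $[0,1]$. Its expected increase is

$$\sum_m\sqrt{1-\rho_m}\Big(1-\sum_y\sqrt{\mu(y)\mu_{-m}(y)}\Big)\ge\frac{\sqrt\delta}8\sum_m\|\mu-\mu_{-m}\|^2\ge\frac{p\,\delta J^+}8 .$$

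Hence $t+\mathsf E[\varphi_t\mid\mathcal F_t]+8h_t/(pC)$ is a submartingale. Its absolute value grows at most linearly in $t$, so optional stopping gives $\Lambda\ge-8/(pC)$. ∎

### B. Proof of Lemma 2

Let message 1 have the largest posterior, and let $I'=I(\theta;Y^n\mid\theta\ne1)$. We bound the decrease of $\varphi$ separately for $\theta\ne1$ and $\theta=1$.

*Case $\theta\ne1$.* Primes denote quantities computed from the posterior conditioned on $\theta\ne1$. Since $\varphi$ is decreasing in $\rho_\theta$, we have $\varphi_{\rm end}\ge\varphi'_{\rm end}$. Also $\varphi_{\rm start}\le\varphi'_{\rm start}+c$.

Two independent messages from the same distribution use the same letter in a given position with probability at least $1/|\mathcal X|$. Moreover $\max_m\rho'_m\le1/(2|\mathcal X|)$. By (4),

$$\mathsf E[U'_{\rm end}-U'_{\rm start}\mid\theta\ne1]\le nC_1\frac{1-1/|\mathcal X|}{1-1/(2|\mathcal X|)}\le nC_1\Big(1-\frac1{2|\mathcal X|}\Big).$$

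The expected increase of $G'$ is at most that of $U'$. Using also Lemma 1,

$$\mathsf E[\varphi_{\rm start}-\varphi_{\rm end}\mid\theta\ne1]\le\min\Big\{n,\ \frac{I'}C+n-\frac n{2|\mathcal X|}\Big\}+c.\tag{9}$$

*Case $\theta=1$.* Let $\mu'$ be the law of $Y^n$ given $\theta\ne1$. Draw $m$ from $\rho'$, and generate $\tilde Y_1,\dots,\tilde Y_n$ successively from the distributions

$$W_{x_i(1)}+\frac p2\big(W_{x_i(m)}-\nu_i\big),\qquad \nu_i=\mathsf E\big[W_{x_i(m)}\mid\tilde Y^{i-1}\big].$$

The marginal law of $\tilde Y^n$ is exactly $W_1^n$. Let $\Xi=\sum_i\mathsf E\|W_{x_i(m)}-\nu_i\|^2$. Bounding divergence by $\chi^2$ gives $I(m;\tilde Y^n)\le p\Xi/4$. Write

$$D(W_1^n\|\mu')=\mathsf E\ln\frac{W_1^n(\tilde Y^n)}{W_m^n(\tilde Y^n)}+\mathsf E\ln\frac{W_m^n(\tilde Y^n)}{\mu'(\tilde Y^n)}.$$

The second term is at most $I(m;\tilde Y^n)$, because $\rho'_mW_m^n(y)/\mu'(y)$ is a distribution on $m$ for each $y$. Since $W_{x_i(m)}-\nu_i$ has conditional mean zero, the first term is at most

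$$nC_1-\frac p2\sum_i\mathsf E\big\langle W_{x_i(m)}-\nu_i,\ \ln W_{x_i(m)}-\ln\nu_i\big\rangle\le nC_1-\frac p2\,\Xi .$$

Next let $Y^n\sim W_m^n$ be independent of $\tilde Y^n$ given $m$. Then

$$I'\le I(m;\tilde Y^n)+I(m;Y^n\mid\tilde Y^n)\le\frac p4\,\Xi+\sum_i\mathsf ED(W_{x_i(m)}\|\nu_i)\le\frac2p\,\Xi .$$

Together, these bounds give $D(W_1^n\|\mu')\le nC_1-p^2I'/8$. For $\theta=1$ we have $\varphi_{\rm start}\le c$, $U_{\rm start}\le0$ and $-\varphi_{\rm end}\le U_{\rm end}/C_1$. Therefore

$$\mathsf E[\varphi_{\rm start}-\varphi_{\rm end}\mid\theta=1]\le n-\frac{p^2I'}{8C_1}+c.\tag{10}$$

If $I'\le nC/(4|\mathcal X|)$, then (9) saves a fixed fraction of $n$. Otherwise (10) does. Both conditioning events have probability at least $\eta$, and the lemma follows. ∎

### C. Proof of Lemma 3

The proof compares two posterior samples after a small random erasure. Both devices come from the statistical physics of inference; see, e.g., Montanari [15]. We may assume that $n$ is large. Let $\mathcal A$ be the event in the lemma.

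*Step 1: erasing about $\sqrt n$ outputs.* Draw $\delta$ uniformly from $[n^{-1/2},2n^{-1/2}]$. Independently with probability $\delta$, replace each output by a fresh sample from $Q$. Let $T$ be the set of retained positions, let $k=n-|T|$, and let $\tilde{\mathcal A}$ be the event $\mathcal A$ evaluated on the modified outputs.

Since $\chi^2(W_x\|(1-\delta)W_x+\delta Q)\le2\delta^2/p$, the Cauchy–Schwarz inequality gives

$$\Pr(\mathcal A)^2\le e^{8/p}\Pr(\tilde{\mathcal A}).\tag{11}$$

Let $D_k$ be the average of $D(P_{Y_T}\|Q^T)$ over sets of size $n-k$. By (3) and the chain rule, $D_0\le w$ and

$$\alpha_k\triangleq D_k-D_{k+1}=\mathsf ED(P_{Y_i|Y_{T\setminus i}}\|Q),\qquad \beta_k\triangleq\alpha_k-\alpha_{k+1}=\mathsf E\,I(Y_i;Y_j\mid Y_{T\setminus\{i,j\}}).$$

Here $T$ is uniform of size $n-k$, and $i\ne j$ are uniform in $T$. Both sequences are nonnegative, so

$$\sum_{l\ge k}\beta_l\le\alpha_k\le\frac w{k+1}.$$

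The event $\mathcal G=\{\sqrt n/2\le k\le n/2\}$ fails with probability at most $c/\sqrt n$. By the beta integral, each value of $k$ has probability at most $\sqrt n/(n+1)$. Thus

$$\alpha_k\le\frac{2w}{\sqrt n}\ \text{ on }\mathcal G,\qquad \mathsf E[\beta_k\mathbb 1_{\mathcal G}]\le\frac{2w}n.\tag{12}$$

*Step 2: two posterior samples.* The set $T$ and the replacement symbols are independent of $(\theta,Y^n)$. We condition on them in the identities below and average over them in the bounds. Let $\theta'$ be a fresh sample from the posterior given $Y_T$.

Let $Z$ be the difference between the values of $S+F_1$ at $\theta$ and at $\theta'$, both computed on the modified outputs. If $\tilde{\mathcal A}$ holds for both samples, then $|Z|\le2a$. By Jensen's inequality,

$$\Pr(\tilde{\mathcal A})^2\le\Pr(|Z|\le2a).\tag{13}$$

For $i\in T$, let $q_i=P(Y_i\mid Y_{T\setminus i})$ and

$$1+\zeta_i=\frac{q_i}{W(Y_i|x_i(\theta))}=\frac{P(\theta\mid Y_{T\setminus i})}{P(\theta\mid Y_T)}\in[p,1/p].$$

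Define $\zeta_i'$ in the same way from $\theta'$. For $i\ne j$, Bayes' rule gives

$$\mathsf E[\zeta_i\mid Y_T]=0,\qquad \mathsf E[\zeta_i\zeta_j\mid Y_T]=r_{ij}-1,$$

where

$$r_{ij}=\frac{P(Y_i,Y_j\mid Y_{T\setminus\{i,j\}})}{P(Y_i\mid Y_{T\setminus\{i,j\}})\,P(Y_j\mid Y_{T\setminus\{i,j\}})}\in[p,1/p].$$

Since $\mathsf E[1/r_{ij}]=1$, we have $\mathsf E[r_{ij}-1]=\mathsf E[(r_{ij}-1)^2/r_{ij}]$. Also $(r-1)^2\le c(\ln r+1/r-1)$ on $[p,1/p]$. Hence both $\mathsf E[r_{ij}-1]$ and $\mathsf E[(r_{ij}-1)^2]$ are at most $c\,I(Y_i;Y_j\mid Y_{T\setminus\{i,j\}})$. Summing over pairs and using (12),

$$\mathsf E\Big[\Big(\sum_i\zeta_i\Big)^2\mathbb 1_{\mathcal G}\Big]\le cnw,\qquad \mathsf E\Big[\Big(\sum_i\zeta_i\zeta_i'\Big)^2\mathbb 1_{\mathcal G}\Big]\le cnw.\tag{14}$$

*Step 3: the two samples are far apart.* We have

$$-\sum_{i\in T}\ln(1+\zeta_i)=\sum_{i\in T}\ln\frac{W(Y_i|x_i(\theta))}{Q(Y_i)}-\sum_{i\in T}\ln\frac{q_i}{Q(Y_i)}.$$

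On $\mathcal G$, the first sum on the right has mean at least $nC/2-d$ given $(\theta,T)$. Since $\mathsf E[d]\le w$, the Markov and Chebyshev inequalities show that it is at least $nC/4$ except with probability $cw/n$.

By Pinsker's inequality, the second sum has second moment at most $cn^2\alpha_k$. By (12), it is at most $nC/8$ except with probability $cw/\sqrt n$.

When both bounds hold, $|\ln(1+\zeta_i)|\le|\zeta_i|/p$ implies that $\sum_i\zeta_i^2\ge2c_2n$, where $c_2=p^2C^2/128$. Combining this with the second bound in (14),

$$\Pr\Big(\mathcal G^c\ \text{ or }\ \sum_i(\zeta_i-\zeta_i')^2<c_2n\Big)\le\frac{cw}{\sqrt n}.\tag{15}$$

*Step 4: summation by parts.* Let $F$ be any function of $(\theta,\theta',Y_{T\setminus i})$. Both $\mathsf E[(1+\zeta_i)F]$ and $\mathsf E[(1+\zeta_i')F]$ equal the mean of $F$ when $\theta,\theta'$ are independent posterior samples given $Y_{T\setminus i}$. Therefore $\mathsf E[(\zeta_i'-\zeta_i)F]=0$.

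The variable

$$Z_i=Z-\ln\frac{W(Y_i|x_i(\theta))}{W(Y_i|x_i(\theta'))}=Z-\ln\frac{1+\zeta_i'}{1+\zeta_i}$$

does not involve $Y_i$. Let $\psi$ clip its argument to $[-2a-B,2a+B]$, and take $F=\psi(Z_i)$. This gives

$$\mathsf E[(\zeta_i'-\zeta_i)\psi(Z)]=\mathsf E\big[(\zeta_i'-\zeta_i)(\psi(Z)-\psi(Z_i))\big].$$

The integrand on the right is nonnegative because $\psi$ is nondecreasing. When $|Z|\le2a$, it is at least $p(\zeta_i'-\zeta_i)^2$. Summing over $i$ and using the first bound in (14),

$$p\,\mathsf E\Big[\mathbb 1_{\mathcal G}\mathbb 1_{|Z|\le2a}\sum_i(\zeta_i-\zeta_i')^2\Big]\le2(2a+B)\,\mathsf E\Big[\mathbb 1_{\mathcal G}\Big|\sum_i\zeta_i\Big|\Big]\le ca\sqrt{nw}.$$

With (15), this yields $\Pr(|Z|\le2a)\le c(a\sqrt w+w)/\sqrt n$. Inequalities (11) and (13) complete the proof. ∎

### D. Proof of Lemma 4

We may assume that $\kappa$ is large. Give all packets after $\bar\sigma$ length zero. The hypothesis says that the nonnegative deficits $nC-I(\theta;Y^n)$ of the packets have expected sum at most $w$.

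Fix two consecutive packet indices. Let $n,n'$ be the packet lengths, and let $R,R',R''$ be the values of $R_t$ before, between and after them. We first show that

$$a\ge\kappa w,\quad r\ge\kappa^{12}wa^2\quad\Longrightarrow\quad\Pr(R\ge r,\ R''<a)\le c/\kappa.\tag{16}$$

By (3), outside an event of probability $c/\kappa$, all of $d,d',|\ln f|,|\ln f'|$ are at most $a$. Work on this good event, and suppose that $R\ge r$ and $R''<a$. Since $R''\ge0$, (2) gives $|R'-S'|\le2a$. By Claim 1, the case $n'\ge\kappa^2a^2$ has probability at most $c/\kappa$.

If $n'<\kappa^2a^2$, Chebyshev's inequality gives $|S'-n'C+d'|\le\kappa^2a$ except with probability $c/\kappa^2$. Then (2) and the bound on the increments of $R_t$ imply

$$|S-R+n'C|\le5\kappa^2a,\qquad n\ge\frac{r-a}B-n'\ge\frac r{2B}.$$

Condition on the history before the first packet. Then $R$ is a function of $\theta$, and **$n'$ is a function of the first packet's outputs**. Lemma 3 therefore applies, with parameter $\hat w=1+nC-I(\theta;Y^n)$. Its bound is concave in $\hat w$, and $\mathsf E[\hat w]\le2w$. This last case thus has probability at most

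$$c\big(\kappa^2a\sqrt{w/r}\big)^{1/4}\le c/\kappa,$$

which proves (16).

Now define

$$\kappa_l=2^l\kappa,\qquad a_0=\kappa w,\qquad a_{l+1}=\kappa_l^{12}wa_l^2.\tag{17}$$

Then $a_l\ge\kappa_lw$. Unrolling $\ln(wa_{l+1})=2\ln(wa_l)+12\ln\kappa_l$ gives $a_i\le\Theta_i\le K=R_0$.

If $L_1\le2i$ and $R_{\bar\sigma}<a_0$, then for some $l<i$ the $(i-l)$th pair of packets takes $R_t$ from at least $a_{l+1}$ to below $a_l$. By (16), this has probability at most $\sum_lc/\kappa_l\le c/\kappa$. ∎

### E. Proof of Lemma 5

Again assume that $\kappa$ is large, and use the sequence (17). Note that $K_1\ge2a_i\ge2\kappa w$.

*The log-odds end near $K_1$.* We have $\mathsf E[e^{K_1-G_\tau}]\le2$ and $\mathsf E[G_\tau-K_1]\le w$, so $\mathsf E|G_\tau-K_1|\le cw$. Since $U^+\le G\le U^++\ln2$,

$$\Pr(|U_\tau-K_1|\ge a_0/2)\le c/\kappa .$$

Because $e^{-U_t}$ is a martingale, a path that reaches $K_1+a_0$ later falls by $a_0/2$ with probability at most $e^{-a_0/2}$. Hence

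$$\Pr\Big(U_\tau\le K_1-a_0\ \text{ or }\ \max_{t\le\tau}U_t\ge K_1+a_0\Big)\le c/\kappa.\tag{18}$$

*Confirmation is efficient.* Let $H=\lceil3K_1/C_1\rceil$ and $\tau'=\min\{\tau,\sigma_2+H\}$. Apply (8) to the leading message at $\sigma_2$, whose posterior is an $\mathcal F_t$-martingale. This gives

$$\mathsf E[R_{\sigma_2}-R_{\tau'}]\le C_1He^{-K_1/3}\le c .$$

The feedback times cut $(\sigma_2,\tau']$ into at most $L_2$ blocks. Summing (4) over them,

$$\mathsf E\sum(d_1+g)=C_1\Lambda(\sigma_2,\tau')+\Big(\frac{C_1}C-1\Big)\mathsf E[R_{\sigma_2}-R_{\tau'}]\le cw.\tag{19}$$

On $\{\tau'<\tau\}$,

$$U_{\tau'}=U_{\sigma_2}+C_1H-\sum(d_1+g)+\xi,$$

where $\xi$, the sum of the centered variables $V$, has second moment at most $B^2H$. On this event $U_{\sigma_2}\ge0$ except with probability $e^{-K_1/3}$. It follows that $\Pr(\tau'<\tau,\ U_{\tau'}\le K_1)\le cw/K_1$. With (18),

$$\Pr(U_{\tau'}\le K_1-a_0)\le c/\kappa.\tag{20}$$

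*Each block takes at most one square root.* Let $z_j$ be the value of $K_1-U_t$ after $j$ blocks, held constant after $\tau'$. Since $U_{\sigma_2}\le K_1/3+B$, we have $z_0\ge K_1/2\ge a_i$.

A block with $z_j\ge a_{l+1}$ and $|z_{j+1}|<a_l$ has length at least $a_{l+1}/(2B)$. By (19), its $d_1+g$ exceeds $a_l$ with probability at most $c/\kappa_l$. Then (4) and Claim 1 give

$$\Pr(z_j\ge a_{l+1},\ |z_{j+1}|<a_l)\le c/\kappa_l .$$

If $L_2\le i$ and the events in (18) and (20) do not occur, such a transition occurs for some $l<i$ with $j=i-l-1$. Summing over $l$ completes the proof. ∎

## VI. Codes that Meet the Lower Bounds

In this section and the next, $\log$ has base 2, and $K,K_1,C,C_1$ are measured in bits. This leaves $K/C$ and $K_1/C_1$ unchanged and alters $\lambda$ by at most a constant.

Random coding and Hoeffding's inequality show that, for $s\ge1$, any $k$ bits can be sent with error probability at most $2^{-s}$ in one packet of length at most

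$$k/C+c\sqrt{ks}+cs.\tag{21}$$

### A. The Two-Packet Stage

The construction combines iterative list reduction [12], [13] with the stage sizes of [14]. Fix $q\ge2$, and let constants depend on $q$. Put

$$b_0=\lceil K\rceil,\qquad b_{i+1}=\big\lceil A_q\sqrt{b_i\log b_i}\,\big\rceil,$$

where $A_q$ is large. Let $D$ exceed a large constant, and let $m$ be the first index with $b_m\le D$.

For $i<m$, we have $b_{i+1}\le b_i^{3/4}\le b_i/8$. With $y_i=\ln b_i$, we also have $y_{i+1}\le\frac{y_i}2(1+c\ln y_i/y_i)$. The correction factors have a bounded product, so

$$m\le\log\max\{1,\ln b_0/\ln D\}+c.\tag{22}$$

At the start of stage $i<m$, the transmitter holds a string $u_i$ whose length $k_i\in[b_i/8,b_i]$ is known to both terminals. The string $u_0$ is the message.

*Data packet.* Send $u_i$ with a fresh random codebook, drawn i.i.d. from a capacity-achieving input distribution, of length

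$$n_i=\lfloor(k_i-b_{i+1}/2)/C\rfloor .$$

After the feedback, both terminals compute the posterior $\rho$ on $k_i$-bit strings under a uniform prior. Let $R=-\log\rho(u_i)$. Let $\pi_v$ be the posterior mass of the strings with $\lceil-\log\rho\rceil=v$. There are at most $\pi_v2^v$ such strings. The transmitter describes $u_i$ as follows.

- If $R>k_i$, it writes a 0 and then $u_i$.
- Otherwise it writes a 1, then a Shannon codeword for $v=\lceil R\rceil$ under the weights $\frac12\pi_v+\frac1{2(k_i+1)}$, and then the index of $u_i$ in its class.

It pads the description with zeros to at least $\lceil b_{i+1}/4\rceil$ bits. The length $\ell_i$ is at most $\max\{R+5,\lceil b_{i+1}/4\rceil\}$. It is determined by the first $h_i=\lceil\log(b_i+1)\rceil+3$ bits of the description.

*Header packet.* Send these $h_i$ bits with error probability at most $b_i^{-q}$, using $O(\log b_i)$ symbols. The remaining $\ell_i-h_i\ge b_{i+1}/8$ bits form $u_{i+1}$.

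The stage *fails* if $\ell_i>b_{i+1}$ or the header is decoded wrongly. In every case, $k_{i+1}$ is the length implied by the decoded header, clipped to $[b_{i+1}/8,b_{i+1}]$. After a failure the transmitter continues with $k_{i+1}$ zeros.

*Analysis.* Let $S$ be the information density of the data packet. Then $R=\log(1+2^{k_i-S}Z)$, where $Z\ge0$ collects the other codewords and $\mathsf E[Z\mid S]\le1$. Thus

$$\ell_i\le5+\log\big(2^{b_{i+1}/4}+2^{k_i-S}Z\big).$$

Hoeffding's inequality gives $\Pr(|S-n_iC|>b_{i+1}/8)\le b_i^{-q-1}$. Conditionally on the past, the Markov and Jensen inequalities then give

$$\Pr(\ell_i>b_{i+1})\le b_i^{-q},\qquad \mathsf E[\ell_i]\le6+\mathsf E\max\{b_{i+1}/4,\,k_i-S\}\le k_i-n_iC+c .$$

Stage $i$ therefore fails with probability at most $2b_i^{-q}$, and failures add at most $c$ to $\mathsf E[k_{i+1}]$. Telescoping,

$$\mathsf E\Big[C\sum_{i<m}n_i+k_m\Big]\le b_0-\sum_{i<m}h_i+cm.\tag{23}$$

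The header packets have total length $O(\log N)$.

*Repair.* Let $i^*$ be the first failed stage, or $m$ if none fails. The transmitter knows $i^*$. Given $i^*$ and $u_{i^*}$, the receiver recovers $u_0$ by undoing the earlier stages. Two packets send $i^*$ and $u_{i^*}$, each with error probability at most $N^{-2}$. Their total length is at most $c(b_{i^*}+\log N)$, and $\mathsf E[b_{i^*}]\le D+c$.

### B. Proof of the Upper Bound in Thm. 1

Take $q=2$, run the $m$ stages, and perform the repair. The receiver's tentative decision is wrong with probability at most $2N^{-2}$.

As in [2], choose $x,x'$ with $D(W_x\|W_{x'})=C_1$. The transmitter repeats $x$ if the decision is right and $x'$ otherwise. Let $b'_i$ be the schedule above started from $\lceil K_1\rceil$, with final index $m'$. Let $z_i$ be $K_1$ minus the log-likelihood ratio accumulated after $i$ confirmation packets. For $i<m'$, the next packet has length

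$$\big\lfloor(\min\{z_i,b_i'\}-b'_{i+1}/2)^+/C_1\big\rfloor .$$

Empty packets are skipped. No header is needed, because the receiver knows $z_i$.

Suppose the decision is right and $0\le z_i\le b'_i$. By Hoeffding's inequality, $0\le z_{i+1}\le b'_{i+1}$ except with probability $(b'_i)^{-2}$. After a first exception at step $i$, we still have $|z_{m'}|\le cb'_i$. Hence $\mathsf E|z_{m'}|\le D+c$. By Wald's identity, these packets have expected total length at most $(K_1+D+c)/C_1$.

A last packet of length $\lceil2z_{m'}^+/C_1+c\log N\rceil$ brings the log-likelihood ratio to at least $K_1$, except with probability $N^{-2}$. The receiver accepts if that level is met. Otherwise the whole procedure restarts. A wrong decision is accepted with probability at most $\epsilon$.

One attempt uses at most $2m+m'+3$ packets and at most $cN$ symbols, and is rejected with probability at most $3N^{-2}$. The complete procedure therefore has error probability at most $\epsilon/N$, and

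$$\mathsf E[L]\le2m+m'+c,\qquad \mathsf E[\tau]\le\frac KC+\frac{K_1}{C_1}+c(D+\log N).$$

Following [3], stop at time zero with probability $\epsilon(1-1/N)$, and run the procedure otherwise. Choose $D$ to be a small constant multiple of $\Delta$. For $A$ large, the redundancy is at most $\Delta$, and (22) gives $\mathsf E[L]\le2(1-\epsilon)\lambda(K)+\lambda(K_1)+c$. ∎

### C. Proof of the Upper Bound in Thm. 2

Here the headers may waste only $o(\log K)$ symbols. Take $q=2$, $D=(\log K)^{2/3}$ and $i_0=\lceil\sqrt{\log\log\log K}\,\rceil$. We protect the first $i_0$ headers with a warning signal, a device used in [16].

For $i<i_0$, send the header with error probability at most $(\log K)^{-2}$. By (21), this takes $h_i/C+O(D)$ symbols. Send the first $\lceil c\log K\rceil$ symbols of the next data packet as a separate *probe* packet. The data packet is long enough because $b_{i+1}\ge K^{2^{-i_0}}$.

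If the header was decoded correctly, the probe outputs are i.i.d. $Q$, averaged over the codebook. If not, the transmitter fills the probe with a letter $x_0$ for which $W_{x_0}\ne Q$. The receiver distinguishes these cases with error probability at most $K^{-2}$. On detecting $x_0$, it requests the header again, with error probability at most $K^{-2}$, and stage $i+1$ starts with a fresh codebook.

This adds at most two packets and $o(1)$ expected symbols per modified stage. Errors in the probe tests or repeated headers have total probability $O(i_0K^{-2})$. We count them as decoding errors. They change $\mathsf E[\tau]$ by $o(1)$, since the length is always $O(K)$.

The remaining headers use $O(\log b_{i_0})=o(\log K)$ symbols. The terms $h_i/C$ for $i<i_0$ are cancelled by (23). All stages together therefore have expected length at most $K/C+o(\log K)$.

Next send $u_m$ in $O(D)$ symbols, with error probability at most $2^{-D}$. The resulting tentative decision is right with probability $1-o(1)$. As in [4], confirm it once. By Stein's lemma, one packet of length $(1+o(1))\log K/C_1$ accepts a wrong decision with probability at most $1/K$ and rejects a right one with probability $o(1)$. After a rejection, perform the repair and stop. Its expected cost is $O(D)+o(\log K)$.

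The error probability is $O(1/K)$. Stopping at time zero with probability $\epsilon-O(1/K)$ gives (1). By (22), $m\le\log_2\ln K-\log_2\ln\ln K+c$. For large $K$, the number of packets is therefore at most $2m+2i_0+4\le2\log_2\ln K$. ∎

### D. Proof of the Upper Bound in Thm. 3

Take $q=2^{j+1}$ and run exactly $j-1$ stages. Since $K^{2^{-i}}\le b_i=O(K^{2^{-i}}\log K)$, the probability that some stage fails is $O(K^{-2})$. Send $u_{j-1}$ in one more packet, using (21) with $s=2\log K$. By (23), the expected length is at most

$$K/C+O\big(\sqrt{b_{j-1}\log K}\big)=K/C+O(K^{2^{-j}}\log K).$$

Stop at time zero with probability $\epsilon-1/K$. ∎

On the binary erasure channel, the receiver observes its progress, which is the number of unerased symbols. One can use a single random codebook and apply the header-free schedule of Sec. VI-B to this count, with target $K+2\log K$ and $q=2^{j+1}$. After $j-1$ packets, a final packet with margin $O(\sqrt{b'_{j-1}\log K})$ gives the same redundancy with $j$ packets. The lower bounds therefore require an assumption such as $p>0$.

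## VII. Algorithm and Complexity

This section proves Thm. 4 by replacing the random codebooks with polar transforms. We use the polarization bound of Guruswami *et al.* [17] in the following form.

> For the BSC and each $\beta\in(1/2,1)$, there is an integer $\ell$ and, for every $n=\ell^t$, a polar transform of length $n$ for which at most $O(n^\beta)$ synthetic channels have capacity in $(1/n,1-1/n)$. The transform and the successive-cancellation probabilities $P(v_i\mid v^{i-1},y^n)$ of its input bits can be computed in $O(n\log n)$ arithmetic operations.

Freeze only the indices of capacity at most $1/n$. For general $n$, concatenate transforms according to the base-$\ell$ digits of $n$. The capacities sum to $nC$. Hence at most $nC+cn^\beta$ indices are unfrozen, and the frozen indices have total capacity $O(\log(n+2))$. Constants here depend on $\beta$, and the transforms and frozen sets are precomputed.

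A stage acts on a string of known length $k$ as follows.

1. Choose the largest $n$ with $nC+cn^\beta\le k$.
2. Place the first bits of the string in the unfrozen positions and zeros elsewhere. Add a shared uniform dither to all positions, and send the transform.
3. After the feedback, arithmetically encode the unfrozen bits using the successive-cancellation probabilities. Append the bits that were not sent.
4. Use the result as the new string if it is shorter than $k$. Otherwise keep the old string.
5. Send the new length $k'\in\{0,\dots,k\}$ in a header, repeating each bit $\lceil c\log K\rceil$ times.

Given the new string, the receiver recovers the old one by arithmetic decoding in successive-cancellation order. A prefix-free arithmetic code with $O(\log K)$-bit registers has $O(1)$ expected overhead. An unfrozen index of capacity $I_i$ costs $1-I_i$ bits on average. Therefore

$$\mathsf E[k'\mid k]\le k-nC+c\log(k+2),\qquad \mathsf E[k'+1\mid k]\le c(k+1)^\beta.\tag{24}$$

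Run $m=\lceil\ln\ln K/\ln(1/\beta)\rceil$ stages, and send the last string by repetition. With enough repetitions, all repeated bits are decoded correctly except with probability $K^{-2}$. Decoded lengths are clipped to $\{0,\dots,k\}$, so this exceptional event has negligible expected cost.

By Jensen's inequality and (24), $\mathsf E[k_i+1]\le c(k_0+1)^{\beta^i}$. It follows that

$$\mathsf E[k_m]=O(1),\qquad \mathsf E\sum_i\log(k_i+2)=O(\log K),\qquad \mathsf E\sum_ik_i=O(K).$$

Telescoping the first bound in (24) shows that the data packets have expected length at most $K/C+O(\log K)$. The repeated bits take $O(\log^2K)$ symbols on average. The expected work is $O(K\log K)$. There are at most $2m+1$ packets, which is at most $(2+\gamma)\log_2\ln K$ when $\beta$ is close enough to $1/2$ and $K$ is large. ∎

## VIII. Conclusion

The optimal second-order performance of variable-length feedback codes needs only $(2+o(1))\log_2\ln K$ feedback rounds. Each square-root reduction of the redundancy costs two rounds during communication and one during confirmation. The extra round arises because packet lengths are agreed in advance from the received symbols, and those symbols do not reveal the progress of an efficient code. On the BSC, nearly the optimal number of rounds is compatible with quasi-linear complexity.

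Two questions remain. For a fixed budget of $L\ge2$ packets, Thm. 3 brackets the best redundancy exponent but does not determine it; for $L=2$ it lies in $[1/3,1/2]$. For bounded redundancy, which [8] attains when $\epsilon\le1/K$, the lower bound of Thm. 1 still holds, but we do not know whether it is tight.

## References

[1] M. V. Burnashev, "Data transmission over a discrete channel with feedback. Random transmission time," *Probl. Peredachi Inf.*, 1976.

[2] H. Yamamoto and K. Itoh, "Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback," *IEEE Trans. Inf. Theory*, 1979.

[3] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Feedback in the non-asymptotic regime," *IEEE Trans. Inf. Theory*, 2011.

[4] R. C. Yavas and V. Y. F. Tan, "Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities," *IEEE Trans. Inf. Theory*, 2025.

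[5] R. C. Yavas, "A tight second-order converse bound for variable-length feedback codes," arXiv:2609.11368, 2026.

[6] M. Naghshvar, T. Javidi, and M. Wigger, "Extrinsic Jensen–Shannon divergence: Applications to variable-length coding," *IEEE Trans. Inf. Theory*, 2015.

[7] H. Yang, M. Pan, A. Antonini, and R. D. Wesel, "Sequential transmission over binary asymmetric channels with feedback," arXiv:2111.15042, 2021.

[8] A. Antonini, R. Gimelshein, and R. D. Wesel, "Achievable rates and low-complexity encoding of posterior matching for the BSC," arXiv:2303.04392, 2023.

[9] R. C. Yavas, V. Kostina, and M. Effros, "Variable-length sparse feedback codes for point-to-point, multiple access, and random access channels," *IEEE Trans. Inf. Theory*, 2024.

[10] J. Y. Chen, R. C. Yavas, and V. Kostina, "Variable-length codes with bursty feedback," arXiv:2306.13743, 2023.

[11] A. Antonini and R. D. Wesel, work on posterior matching with sparse feedback times, c. 2024 (cited from memory).

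[12] R. Ahlswede, "A constructive proof of the coding theorem for discrete memoryless channels with feedback," *Proc. Sixth Prague Conf. Inf. Theory*, 1971.

[13] J. M. Ooi and G. W. Wornell, "Fast iterative coding techniques for feedback channels," *IEEE Trans. Inf. Theory*, 1998.

[14] J. Bartroff, "Asymptotically optimal multistage tests of simple hypotheses," *Ann. Statist.*, 2007.

[15] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 2008.

[16] S. Borade, B. Nakiboğlu, and L. Zheng, "Unequal error protection: An information-theoretic perspective," *IEEE Trans. Inf. Theory*, 2009.

[17] V. Guruswami, A. Riazanov, and M. Ye, "Arıkan meets Shannon: Polar codes with near-optimal convergence to channel capacity," *IEEE Trans. Inf. Theory*, 2022; arXiv:1911.03858.
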